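\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short construction of self-similar capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carballeira, Castro-L\'opez, Garc\'ia-Ju\'arez, G\'omez-Serrano and Pasquariello that two-dimensional capillary water waves can form, or retract from, a corner of any angle close to $\pi$ in a self-similar way. We solve the unregularized profile equations between two vertical walls on which the potential vanishes. This condition gives a sign to the energy flux, and the slope is then controlled by the maximum principle and Gr\"onwall's inequality. Existence follows from Schauder's fixed point theorem. The proof uses no linearized operator, no degree theory and no operator estimates for the Dirichlet-to-Neumann map.
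\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equations}

An ideal irrotational fluid that fills $\{Y<\eta(X,t)\}\subset\R^2$ and moves under surface tension alone has a harmonic velocity potential $\Phi$, and on its free surface
\begin{equation}\label{eq:euler}
\eta_t=\Phi_Y-\eta_X\Phi_X,\qquad \Phi_t+\frac12|\nabla\Phi|^2=\frac{\eta_{XX}}{(1+\eta_X^2)^{3/2}}.
\end{equation}
Self-similar solutions are those of the form
\[
\eta=(T-t)^{2/3}f(x),\qquad \Phi=(T-t)^{1/3}\Psi(x,y),\qquad (x,y)=(T-t)^{-2/3}(X,Y).
\]
Put $\Omega_f=\{y<f(x)\}$ and $\varphi(x)=\Psi(x,f(x))$. In terms of $f$ and $\varphi$, the system \eqref{eq:euler} reads
\begin{equation}\label{eq:selfsimilar}
\begin{cases}
\displaystyle -\frac23(f-xf')=G(f)\varphi,\\[6pt]
\displaystyle -\frac13\varphi+\frac23x\varphi'=\frac{f''}{(1+f'^2)^{3/2}}-\frac12\varphi'^2+\frac{(G(f)\varphi+f'\varphi')^2}{2(1+f'^2)}.
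\end{cases}
\end{equation}
Here $G(f)$ is the Dirichlet-to-Neumann operator, with its usual variational meaning (see for instance \cite[Section 3]{NP}). For Lipschitz $f$ and $\varphi\in H^{1/2}(\R)$, the harmonic extension of $\varphi$ is the unique harmonic function $\Psi$ with trace $\varphi$ and $\nabla\Psi\in L^2(\Omega_f)$. Then $G(f)\varphi=(\Psi_y-f'\Psi_x)|_{y=f}$, and the duality pairing $\int\varphi\,G(f)\varphi$ equals $\int_{\Omega_f}|\nabla\Psi|^2$. The Hamiltonian relative to the wedge $y<s|x|$ is
\[
\mc H_s[f,\varphi]=\frac12\int_\R\varphi\,G(f)\varphi\,dx+\lim_{r\to\infty}\int_{-r}^r\big(\sqrt{1+f'^2}-\sqrt{1+s^2}\big)\,dx.
\]

\subsection{Historical background}

\subsubsection*{Self-similar flows driven by surface tension}
Keller--Miksis \cite{KM} introduced this scaling and computed the recoil of a wedge numerically. Nearly flat wedges were analyzed formally by Billingham \cite{Bil}, and related profiles appear in the recoil of drops \cite{SL} and in the collapse of surface waves \cite{ZKFL}. The existence of solutions of \eqref{eq:selfsimilar} asymptotic to a wedge was proved by Carballeira--Castro-L\'opez--Garc\'ia-Ju\'arez--G\'omez-Serrano--Pasquariello \cite{CCGGP}. Theirs is the only earlier proof that we know of, and we refer to it for a full bibliography.

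\subsubsection*{Interfaces with corners}
Self-similar solutions with a nearly flat corner have been obtained by perturbing the linear solution for the Muskat equation \cite{GGNP} and for gSQG patches \cite{GP}. For \eqref{eq:selfsimilar} this approach is difficult, because the equations are quasilinear and the linear solution oscillates with wave number of order $x^2$ as $|x|\to\infty$.

\subsubsection*{Fixed points and invading domains}
Topological fixed point theorems have produced self-similar solutions of the Navier--Stokes equations, in the work of Jia--\v{S}ver\'ak \cite{JS}, and of the water wave equations without surface tension, in the work of Wu \cite{Wu}. Solving a problem on an increasing family of domains, with bounds independent of the domain, is Leray's method of invading domains \cite{Ler}. Korobkov--Tsai \cite{KT} applied it to self-similar Navier--Stokes flows.

\subsubsection*{Momentum flux}
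The flux of momentum through a vertical line, or flow force, is a classical tool for water waves. Kozlov--Lokharu--Wheeler \cite{KLW} extended it to a function on the fluid domain and applied the maximum principle to it in order to exclude subcritical solitary waves. Alazard--Ifrim--Tataru \cite{AIT} used the momentum flux to prove Morawetz inequalities with surface tension. In the present problem it was introduced in \cite{CCGGP} under the name of stress.

\subsection{Self-similar solutions and main result}

We give a new proof of the following statement, which is \cite[Theorem 1.1]{CCGGP}.

\begin{thm}\label{thm:main}
There are $s_0>0$ and $C>0$ with the following property. If $|s|\le s_0$, then \eqref{eq:selfsimilar} has a solution $(f,\varphi)$ such that $f,\varphi\in C^\infty(\R)$ are even, $\mc H_s[f,\varphi]=0$, and
\[
\big\|f-s|x|\big\|_{H^1}+\|\varphi\|_{H^{1/2}}+\|f'\|_{L^\infty}\le C|s|.
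\]
Moreover, the harmonic extension $\Psi$ of $\varphi$ obeys
\[
\Big\|\frac{\nabla\Psi}{\ang x}\Big\|_{L^\infty(\Omega_f)}^2+\int_{\Omega_f}|\nabla\Psi|^2\le Cs^2.
\]
\end{thm}

In the original variables, $\eta(\cdot,t)\to s|X|$ uniformly and $\nabla\Phi\to0$ in $L^2$ as $t\uparrow T$. Thus a smooth surface develops a corner, and by time reversal a corner at rest retracts.

\begin{rem}
The proof also gives $|\varphi(x)|\le C|s|/\ang x$ and $\int_{-\infty}^{f(x)}|\nabla\Psi(x,y)|^2dy\le Cs^2$ for every $x\in\R$.
\end{rem}

\subsection{Discussion of the proof}

In \cite{CCGGP} a dissipative term is added to \eqref{eq:selfsimilar}, and the resulting system is solved on the whole line by the degree for Fredholm maps. This requires the inversion of a model operator in weighted Sobolev spaces, a computation of the index, a compactness theorem for the solution set, and analyticity, $L^p$ and commutator estimates for $G(f)$. The slope is bounded by a blow-up argument that ends in a Liouville theorem. None of these steps occurs below.

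\textbf{\emph{A wall in place of dissipation.}}
We pose the equations on $|x|<R$, with $\Psi=0$ on $x=\pm R$ and $f(\pm R)=sR$. The kinetic part of the momentum flux through a vertical line is $\frac12\int(\Psi_x^2-\Psi_y^2)\,dy$, which has no sign in general. On the wall it is nonnegative, because $\Psi_y=0$ there. The boundary term in the energy identity therefore has a favorable sign, and we get energy bounds independent of $R$.

\textbf{\emph{Uniform slope and velocity bounds.}}
The quantity that we bootstrap is the kinetic energy $k(x)=\int_{-\infty}^{f(x)}|\nabla\Psi|^2dy$ of a vertical column. Up to small errors, the momentum balance says that the harmonic function $\frac12\int_{-\infty}^y(\Psi_y^2-\Psi_x^2)\,dy'$ dominates $f'^2$ on the surface, and the dynamic equation says that $f'^2$ dominates $x^2\varphi^2$. The maximum principle carries the resulting inequality into the fluid. There it becomes a linear differential inequality for the energy of the part of the column below depth $d$. Gr\"onwall's inequality controls this energy for $d\ge\tau\ang x^{-2}$, and a barrier shows that the remaining layer contributes only a factor $\tau^{1/3}$ times the quantity being estimated.

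\textbf{\emph{Existence and the limit $R\to\infty$.}}
Given $f$, the kinematic equation is a Dirichlet problem for the stream function. The dynamic equation, integrated once, then returns a new slope, which is H\"older continuous. This map is compact on a ball of continuous functions, so Schauder's theorem applies. The solutions converge classically along a subsequence as $R\to\infty$.

Several ideas are taken from \cite{CCGGP}: the pairing of an energy balance with a stress balance, the use of the dilation terms to control low frequencies, the role of the length $\ang x^{-2}$, the barrier with exponent $2/3$, and the harmonic extension of the boundary identities into the fluid. We prove what we need of each, and use no result of \cite{CCGGP}. The new points are the truncated problem, its fixed point formulation, and the direct proof of the slope bound. Besides elementary facts about harmonic functions and traces, we quote only Schauder's fixed point theorem and the classical boundary regularity theorem for the Dirichlet problem. We do not treat the extensions announced in \cite{CCGGP}.

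\subsection{Outline}
Section \ref{sec:prelim} sets up the truncated problem. Section \ref{sec:energy} contains the energy and stress estimates, and Section \ref{sec:bootstrap} the bounds for the slope and the velocity. The truncated problem is solved in Section \ref{sec:existence}, and Theorem \ref{thm:main} is proved in Section \ref{sec:limit}. Appendix \ref{app} collects the facts about harmonic functions.

\subsection{Notation}
We write $\ang x=(1+x^2)^{1/2}$. The constants in $\lesssim$, and those called $C$, are absolute unless a subscript says otherwise. In particular they do not depend on $s$ or $R$.

All graphs satisfy $|f'|\le1/2$. We put $z=x+iy$ and $Z(x)=x+if(x)$, and we call $d=f(x)-y$ the depth of $z$, so that $z=Z(x)-id$. The depth is a Lipschitz function of $z$ with constant $\sqrt5/2$. Hence the closed disc of radius $d/2$ about a point of depth $d>0$ lies in $\Omega_f$, and its points have depth comparable to $d$. The trace of a function $U$ on the surface is $U_b(x)=U(Z(x))$.

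\section{Formulation and preliminaries}\label{sec:prelim}

\subsection{The complex potential}

\begin{dfn}
Let $R>0$ and $|s|\le1/2$. A function $f\in C^1([0,R])$ is \emph{admissible with slope $s$} if $f'(0)=0$, $|f'|\le1/2$ and $f(R)=sR$.
\end{dfn}

Let $f$ be admissible, and set
\begin{equation}\label{eq:Thetab}
\Theta_b(x)=\frac23\int_0^x\big(f(t)-tf'(t)\big)\,dt,\qquad 0\le x\le R.
\end{equation}
Extend $f$ to $\R$ so that it is even about both $0$ and $R$. Extend $\Theta_b$ so that it is odd about $0$ and even about $R$. Both extensions are Lipschitz and $4R$-periodic, with $|f|\le R$, $|\Theta_b'|\le R$ and $|\Theta_b|\le R^2$.

The map $\zeta=e^{-i\pi z/(2R)}$ sends one period of $\Omega_f$ onto a Jordan domain with the origin removed. Solving the Dirichlet problem in that Jordan domain, we obtain a unique bounded $4R$-periodic function $\Theta\in C(\overline{\Omega_f})$ that is harmonic in $\Omega_f$ and has trace $\Theta_b$. By uniqueness, $\Theta$ is odd about $x=0$ and even about $x=R$. In particular it vanishes at $\zeta=0$, that is, as $y\to-\infty$.

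The function $W=\Theta_y+i\Theta_x$ is holomorphic, and
\begin{equation}\label{eq:crude}
|W|\lesssim_R d^{-1/3}e^{-d/R},
\end{equation}
with the same constant for all admissible $f$. For $d\le R/2$ this is Lemma \ref{lem:barrier}(b) with $\ell=R$. For larger $d$ it follows from the interior gradient estimate in the variable $\zeta$. We can therefore define the holomorphic functions
\[
F(z)=i\int_{-\infty}^0W(z+it)\,dt,\qquad S(z)=\frac i2\int_{-\infty}^0W(z+it)^2\,dt.
\]
They satisfy $F'=W$, $S'=W^2/2$ and $\im F=\Theta$. By \eqref{eq:crude} and Lemma \ref{lem:holder}, they extend to H\"older continuous functions on $\overline{\Omega_f}$. We set
\[
\Psi=\re F,\qquad \varphi=\Psi_b,\qquad S_b=P+iQ,
\]
so that $W=\Psi_x-i\Psi_y$. The energy of a column below depth $d$, and of the whole column, are
\[
k(x,d)=\int_d^\infty|W(Z(x)-it)|^2\,dt,\qquad k(x)=k(x,0).
\]

The symmetries of $\Theta$ show that $\Psi$ is even about $x=0$ and odd about $x=R$. They also show that $|W|$ and $\im S$ are even about both lines, and that $\re S$ is odd about both. Furthermore, $W$ is imaginary on $x=0$ and real on $x=R$. In particular,
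\begin{equation}\label{eq:wall}
\Psi=0\ \text{ on }x=\pm R,\qquad P(0)=P(R)=0,\qquad Q(R)=\tfrac12k(R).
\end{equation}

We will use three elementary bounds:
\begin{gather}
|S(Z(x)-id)|\le\tfrac12k(x,d),\qquad |F_b(x)-F(Z(x)-id)|\le\sqrt{d\,k(x)},\label{eq:column}\\
d\,|W(Z(x)-id)|^2+k(x,d)\lesssim\frac1d\int_{x-d/2}^{x+d/2}k(x')\,dx'.\label{eq:mean}
\end{gather}
The two bounds in \eqref{eq:column} come from the definition of $S$ and from Cauchy--Schwarz. For \eqref{eq:mean}, the mean value property gives
\[
|W(Z(x)-it)|^2\le\frac4{\pi d^2}\int_{B_{d/2}(Z(x)-it)}|W|^2,\qquad t\ge d.
\]
Taking $t=d$ bounds the first term. Integrating in $t$ bounds the second, since a given point lies in these discs for a set of $t$ of length at most $d$.

\subsection{The truncated system}

For admissible $f$ we put
\[
v=\frac{f'}{\sqrt{1+f'^2}},\qquad \mc T[f](x)=\frac23x\varphi(x)-\int_0^x\varphi+P(x).
\]

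\begin{dfn}
A \emph{solution on $[0,R]$ with slope $s$} is an admissible $f$ with slope $s$ such that
\begin{equation}\label{eq:trunc}\tag{$S_R$}
v=\mc T[f]\quad\text{on }[0,R].
\end{equation}
\end{dfn}

\begin{lem}\label{lem:compact}
Fix $R>0$. The maps $f\mapsto\mc T[f]$ and $f\mapsto k$ are continuous from the set of admissible functions, with the $C^1([0,R])$ topology, to $C([0,R])$. Moreover $\mc T[f](0)=0$ and $\|\mc T[f]\|_{C^{1/3}([0,R])}\lesssim_R1$.
\end{lem}

\begin{proof}
The last sentence follows from \eqref{eq:wall}, \eqref{eq:crude} and Lemma \ref{lem:holder}. Suppose that $f_n\to f$. For the same reasons, the functions $\Theta_n(Z_n(x)-id)$ are uniformly bounded and equicontinuous on $\R\times[0,\infty)$. Any locally uniform limit of a subsequence defines a bounded periodic harmonic function on $\Omega_f$ with trace $\Theta_b$, which must be $\Theta$. By interior estimates, $W_n(Z_n(x)-id)\to W(Z(x)-id)$ for each $d>0$, uniformly in $x$. Dominated convergence and \eqref{eq:crude} now show that $\varphi_n$, $P_n$ and $k_n$ converge uniformly to $\varphi$, $P$ and $k$.
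\end{proof}

\begin{lem}\label{lem:classical}
Let $f$ be a solution on $[0,R]$. Then $f\in C^2(-R,R)$, and $W$ is continuous up to the surface over $(-R,R)$. On this interval \eqref{eq:selfsimilar} holds with $G(f)\varphi$ replaced by $g=(\Psi_y-f'\Psi_x)_b$, and
\begin{equation}\label{eq:PQ}
v'=\tfrac23x\varphi'-\tfrac13\varphi+P',\qquad Q'+f'P'=\tfrac23(f-xf')\varphi'.
\end{equation}
\end{lem}

\begin{proof}
By parity, \eqref{eq:Thetab} and \eqref{eq:trunc} hold on $[-R,R]$. By Lemma \ref{lem:compact}, $f$ and $\Theta_b$ are $C^{1,1/3}$ there. Lemma \ref{lem:kellogg} gives the continuity of $W$, so $\varphi$, $P$, $Q$ and $v$ are $C^1$ on $(-R,R)$. Differentiating \eqref{eq:trunc} gives the first identity in \eqref{eq:PQ}.

We have $F_b'=W_bZ'=\varphi'-ig$. Hence $g=-\Theta_b'=-\frac23(f-xf')$, which is the first equation of \eqref{eq:selfsimilar}. Next, $S_b'Z'=\frac12(\varphi'-ig)^2$, and the imaginary part of this is the second identity in \eqref{eq:PQ}. Finally,
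\[
P'=\re\frac{(\varphi'-ig)^2}{2(1+if')}=\frac12\varphi'^2-\frac{(g+f'\varphi')^2}{2(1+f'^2)},\qquad v'=\frac{f''}{(1+f'^2)^{3/2}},
\]
so the first identity in \eqref{eq:PQ} is the second equation of \eqref{eq:selfsimilar}.
\end{proof}

\section{A priori energy and stress estimates}\label{sec:energy}

In this section and the next, $f$ is a solution on $[0,R]$ with slope $s$. On $[0,R]$ we write
\[
h=f-sx,\qquad \gamma=\sqrt{1+s^2}-\frac{1+sf'}{\sqrt{1+f'^2}},
\]
so that $h(R)=0$. The function $p\mapsto\sqrt{1+p^2}$ has second derivative in $[\frac23,1]$ for $|p|\le\frac12$. Expanding it about $f'$ and about $s$, we get
\begin{equation}\label{eq:taylor}
\tfrac13h'^2\le\gamma\le\tfrac12h'^2,\qquad
\tfrac13h'^2\le\sqrt{1+f'^2}-\sqrt{1+s^2}-\frac{sh'}{\sqrt{1+s^2}}\le\tfrac12h'^2.
\end{equation}
The energy between the axis and the abscissa $x$ is
\begin{equation}\label{eq:E}
E(x)=\int_0^x\Big(\sqrt{1+f'^2}-\sqrt{1+s^2}+\frac k2\Big)\,dx'.
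\end{equation}

\begin{lem}[Energy balance]\label{lem:balance}
For $0\le x\le R$,
\begin{equation}\label{eq:flux}
E(x)=hv-x\gamma+\frac12\int_{-\infty}^{f(x)}\big(\Psi\Psi_x-\re(zW^2)\big)\,dy.
\end{equation}
\end{lem}

\begin{proof}
Both sides are continuous on $[0,R]$ by \eqref{eq:crude}. Both vanish at $x=0$, where $v=0$, $\Psi_x=0$ and $zW^2$ is imaginary. We compare their derivatives on $(0,R)$. First,
\[
(hv-x\gamma)'=\Big(\frac{x+ff'}{\sqrt{1+f'^2}}-x\sqrt{1+s^2}\Big)'=\sqrt{1+f'^2}-\sqrt{1+s^2}+(f-xf')v'.
\]
Second, Green's formula between two vertical lines gives
\[
\frac{d}{dx}\,\frac12\int_{-\infty}^{f}\Psi\Psi_x\,dy=\frac k2-\frac12\varphi g=\frac k2+\frac13(f-xf')\varphi.
\]
Third, $\frac12\int_{-\infty}^f\re(zW^2)\,dy$ is the imaginary part of the trace of a primitive of $zS'$. By \eqref{eq:PQ}, its derivative is
\[
\im(ZS_b')=xQ'+fP'=(f-xf')\big(P'+\tfrac23x\varphi'\big)=(f-xf')\big(v'+\tfrac13\varphi\big).
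\]
Subtracting the third expression from the sum of the first two leaves $E'$.
\end{proof}

\begin{prop}[Uniform energy bounds]\label{prop:energy}
If $s=0$, then $f=0$ and $k=0$, for any $R>0$. If $R\ge2$, then
\begin{equation}\label{eq:energy}
\|h\|_{H^1(0,R)}^2+\|h\|_{L^\infty(0,R)}^2+\int_0^Rk\,dx+f'(R)^2+k(R)\lesssim s^2.
\end{equation}
\end{prop}

\begin{proof}
On the wall, $h=0$, $\Psi=0$ and $W$ is real. So \eqref{eq:flux} gives $E(R)=-R\gamma(R)-\frac R2k(R)$. Using \eqref{eq:taylor} and $\int_0^Rh'=-h(0)$, we deduce that
\begin{equation}\label{eq:energy1}
\int_0^R\Big(\frac{h'^2}3+\frac k2\Big)dx+R\Big(\frac{h'(R)^2}3+\frac{k(R)}2\Big)\le|s|\,|h(0)|.
\end{equation}
This proves the first assertion.

Now let $R\ge2$ and $\Theta_1(x)=\Theta(Z(x)-i)$. By \eqref{eq:column} and \eqref{eq:mean} with $d=1$, and the symmetries of $k$,
\[
\|\Theta_b-\Theta_1\|_{L^2(0,R)}^2+\|\Theta_1'\|_{L^2(0,R)}^2\lesssim\int_0^Rk.
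\]
We have $\Theta_b'=\frac23(h-xh')$ and $h(R)=\Theta_b(0)=\Theta_1(0)=0$. Two integrations by parts give
\[
\int_0^Rh^2=\int_0^Rh\,\Theta_b'=\int_0^R\big(h\,\Theta_1'-h'(\Theta_b-\Theta_1)\big)\lesssim\|h\|_{H^1}\Big(\int_0^Rk\Big)^{1/2}.
\]
Together with \eqref{eq:energy1} and the Sobolev inequality $\|h\|_{L^\infty}\lesssim\|h\|_{H^1}$, this yields
\[
\|h\|_{H^1}^2\lesssim\int_0^R(h'^2+k)\lesssim|s|\,\|h\|_{H^1}.
\]
Hence $\|h\|_{H^1}\lesssim|s|$, and \eqref{eq:energy} follows from \eqref{eq:energy1}.
\end{proof}

We now introduce the quantity to be bootstrapped,
\begin{equation}\label{eq:M}
M=|s|+\|f'\|_{L^\infty}+\|k\|_{L^\infty}^{1/2}.
\end{equation}
It is finite by \eqref{eq:crude}. From here to the end of Section \ref{sec:bootstrap} we assume that $R\ge2$ and $M\le1$. By \eqref{eq:column} and \eqref{eq:mean}, throughout the fluid
\begin{equation}\label{eq:Mbasic}
|S|\le\tfrac12M^2,\qquad |W|\lesssim Md^{-1/2}.
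\end{equation}

\begin{lem}[Control of the potential]\label{lem:potential}
We have
\begin{align}
x|\varphi(x)|&\lesssim|f'(x)|+|s|+M^2 &&\text{for }1\le x\le R,\label{eq:phi1}\\
|\varphi(x)|&\lesssim M/\ang x &&\text{for }|x|\le R,\label{eq:phi2}\\
|\Psi|+d|W|&\lesssim M(1+d)^{-2/3} &&\text{in }\Omega_f.\label{eq:phi3}
\end{align}
\end{lem}

\begin{proof}
Let $A(x)=\int_0^x\varphi$. Equation \eqref{eq:trunc} is the linear ODE $\frac23xA'-A=v-P$, and $A(R)=-v(R)$ by \eqref{eq:wall}. Therefore
\[
A(x)=-\Big(\frac xR\Big)^{3/2}v(R)-\frac32x^{3/2}\int_x^R\frac{v(t)-P(t)}{t^{5/2}}\,dt.
\]
Since $|v-P|\le|s|+|h'|+k$, the bound \eqref{eq:energy} and Cauchy--Schwarz give $|A(x)|\lesssim|s|$ for $1\le x\le R$. Now \eqref{eq:phi1} follows from $\frac23x\varphi=v-P+A$ and \eqref{eq:Mbasic}. This also proves \eqref{eq:phi2} for $|x|\ge1$. For $|x|\le1$, integrate \eqref{eq:Mbasic} along the path that goes down from $Z(x)$ to depth one, across at that depth, and up to $Z(1)$. We get $|\varphi(x)-\varphi(1)|\lesssim M$, which completes \eqref{eq:phi2}.

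For \eqref{eq:phi3}, take the barrier $b^-$ of Lemma \ref{lem:barrier}(a) with $z_*=Z(0)+i$. By \eqref{eq:phi2}, $|\Psi|\lesssim Mb^-$ on the surface over $[-R,R]$. Also $\Psi=0$ on the walls, and $\Psi\to0$ as $y\to-\infty$. By the maximum principle, $|\Psi|\lesssim Mb^-\lesssim M(1+d)^{-2/3}$ for $|x|\le R$, and by symmetry the last bound holds for all $x$. The bound for $W$ follows from \eqref{eq:interior} with $r=d/2$.
\end{proof}

\begin{prop}[Stress estimate]\label{prop:stress}
There is an absolute constant $C_1$ such that on the whole surface
\begin{equation}\label{eq:stress}
\tfrac13f'^2\le C_1|s|M-Q.
\end{equation}
\end{prop}

\begin{proof}
By symmetry we may work on $[0,R]$. Let $\mc R=1-(1+f'^2)^{-1/2}+Q$. From \eqref{eq:PQ} and $f=sx+h$,
\[
\mc R'=f'v'+Q'=\tfrac23f\varphi'-\tfrac13f'\varphi=\big(s(v-P)+\tfrac23h\varphi\big)'-h'\varphi.
\]
By \eqref{eq:energy}, \eqref{eq:Mbasic} and \eqref{eq:phi2},
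\[
\|s(v-P)\|_{L^\infty(0,R)}+\|h\varphi\|_{L^\infty(0,R)}+\|h'\varphi\|_{L^1(0,R)}\lesssim|s|M.
\]
By \eqref{eq:wall} and \eqref{eq:energy}, $|\mc R(R)|\lesssim s^2$. Integrating from $R$ gives $|\mc R|\lesssim|s|M$. It remains to note that $1-(1+p^2)^{-1/2}\ge p^2/3$ for $|p|\le1/2$.
\end{proof}

\section{A priori bootstrap estimates: uniform slope and velocity bounds}\label{sec:bootstrap}

The goal is to show that $M\lesssim|s|$ whenever $M$ is small. By \eqref{eq:stress} it is enough to estimate $k$. We cut the column at $x_0$ at a depth proportional to
\[
\ell=\ang{x_0}^{-2},
\]
and treat the two parts separately. We write $z_0=Z(x_0)$.

\begin{lem}[Near the surface]\label{lem:near}
For $|x_0|\le R$,
\begin{align}
|\Theta-\Theta(z_0)|&\lesssim M\ell^{1/2}&&\text{in }\Omega_f\cap B_\ell(z_0),\label{eq:osc}\\
|W(z_0-id)|&\lesssim M\ell^{-1/6}d^{-1/3}&&\text{for all }d>0.\label{eq:near}
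\end{align}
\end{lem}

\begin{proof}
On $[0,R]$ we have $|\Theta_b'|=\frac23|h-xh'|\lesssim M\ang x$. By symmetry, $|\Theta_b'|\lesssim M\ell^{-1/2}$ on $(x_0-\ell,x_0+\ell)$. Points of $B_\ell(z_0)$ have depth at most $2\ell$, so this bound and \eqref{eq:column} give \eqref{eq:osc}. Lemma \ref{lem:barrier}(b) with $K=CM\ell^{1/2}$ then gives \eqref{eq:near} for $d\le\ell/2$. For $d\ge\ell/2$ it follows from \eqref{eq:Mbasic}.
\end{proof}

\begin{lem}[Below the surface]\label{lem:below}
Let $0<\tau\le1$ and $0<\rho\le\tau/5$. For $0\le x_0\le R$,
\[
k(x_0,\tau\ell)\le Ce^{C/\tau}\big(|s|M+M^4+s^2/\rho+\rho^{1/3}M^2\big).
\]
\end{lem}

\begin{proof}
We may assume $s\ne0$, by Proposition \ref{prop:energy}. From \eqref{eq:mean} and \eqref{eq:energy},
\begin{equation}\label{eq:start}
k(x_0,\rho)\lesssim s^2/\rho.
\end{equation}
This proves the lemma if $\tau\ell\ge\rho$. So we assume $\tau\ell<\rho$, which forces $x_0>2$.

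\textit{Step 1: A majorant for the potential.} Put $\mu=|s|M+M^4$ and
\[
w=C_1|s|M+\mu-\im S.
\]
The function $w$ is harmonic and periodic, and it tends to a positive constant as $y\to-\infty$. By \eqref{eq:stress}, $w_b\ge\mu+\frac13f'^2$. Hence $w>0$ in $\overline{\Omega_f}$, and $\sqrt w$ is superharmonic.

Since $\mu\ge s^2+M^4$, the bound \eqref{eq:phi1} gives $x|\varphi|\lesssim\sqrt{w_b}$ on $[1,R]$. As $|\varphi|$ and $w_b$ are even about $R$, it follows that
\[
x_0|\varphi(x)|\lesssim\sqrt{w_b(x)}\qquad\text{for }|x-x_0|\le1.
\]
Let $b^+$ be the barrier of Lemma \ref{lem:barrier}(a) with $z_*=z_0$. We claim that
\begin{equation}\label{eq:majorant}
|\Psi|\le C\Big(\frac{\sqrt w}{x_0}+Mb^+\Big)\qquad\text{in }\Omega_f\cap B_1(z_0).
\end{equation}
We have just checked this on the part of the boundary that lies on the surface. On the rest of the boundary it follows from \eqref{eq:phi3}, because $b^+\ge1/6$ there. The left side is subharmonic and the right side is superharmonic, so \eqref{eq:majorant} holds.

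\textit{Step 2: A differential inequality.} Let $0<d\le\rho$. The disc $B_{d/2}(z_0-id)$ lies in $\Omega_f\cap B_1(z_0)$, and $b^+\lesssim d^{2/3}$ on it. We square \eqref{eq:majorant} and average over this disc. Using \eqref{eq:interior} and the mean value property of $w$, we find
\[
|W(z_0-id)|^2\lesssim\frac{w(z_0-id)}{x_0^2d^2}+M^2d^{-2/3}.
\]
Set $q(d)=\mu+k(x_0,d)$. The left side above is $-q'(d)$, and $w(z_0-id)\lesssim q(d)$ by \eqref{eq:column}. Thus
\[
-q'(d)\le\frac{C}{x_0^2d^2}\,q(d)+CM^2d^{-2/3}.
\]
Multiplying by $e^{-C/(x_0^2d)}\le1$ and integrating from $d$ to $\rho$ gives
\[
q(d)\le e^{C/(x_0^2d)}\big(q(\rho)+3CM^2\rho^{1/3}\big).
\]
To finish, take $d=\tau\ell$, note that $x_0^2\ell\ge1/2$, and use \eqref{eq:start}.
\end{proof}

\begin{prop}\label{prop:slope}
There are absolute constants $\delta\in(0,\frac12]$ and $C_*\ge1$ such that every solution with $R\ge2$ and $M\le\delta$ satisfies $M\le C_*|s|$.
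\end{prop}

\begin{proof}
By \eqref{eq:stress} and $|Q|\le k/2$, we have $M^2\lesssim|s|M+\|k\|_{L^\infty}$. By \eqref{eq:near},
\[
k(x_0)-k(x_0,\tau\ell)\lesssim M^2\ell^{-1/3}\int_0^{\tau\ell}t^{-2/3}\,dt\lesssim\tau^{1/3}M^2.
\]
Adding the bound of Lemma \ref{lem:below} and using $s^2\le|s|M$, we obtain
\[
M^2\le C\Big(\tau^{1/3}+e^{C/\tau}\rho^{1/3}+e^{C/\tau}\delta^2\Big)M^2+\frac{Ce^{C/\tau}}\rho\,|s|M.
\]
Choose $\tau$, then $\rho$, then $\delta$, so small that the coefficient of $M^2$ on the right is at most $1/2$.
\end{proof}

It remains to remove the singularity at $d=0$ from \eqref{eq:near}.

\begin{prop}\label{prop:velocity}
Under the hypotheses of Proposition \ref{prop:slope},
\begin{equation}\label{eq:velocity}
|W(Z(x)-id)|\lesssim|s|\ang x\qquad\text{for }|x|\le R-1,\ d\ge0.
\end{equation}
Moreover, for $1\le L\le R-1$, the norms of $f'$ in $C^{1/3}([-L,L])$ and of $W(Z(x)-id)$ in $C^{1/3}([-L,L]\times[0,L])$ are bounded by a constant that depends only on $L$.
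\end{prop}

\begin{proof}
We now know that $M\lesssim|s|$. Fix $|x_0|\le R-1$. Let $x,x'\in[x_0-\ell,x_0+\ell]$ and $r=|x-x'|/\ell$. Applying Lemma \ref{lem:holder} to $F$ and to $S$, with the bound \eqref{eq:near}, we get
\[
|\varphi(x)-\varphi(x')|\lesssim|s|\,\ell^{1/2}r^{2/3},\qquad |P(x)-P(x')|\lesssim s^2r^{1/3}.
\]
Since $|x|\lesssim\ell^{-1/2}$ and $|\varphi|\lesssim|s|$, equations \eqref{eq:trunc} and \eqref{eq:Thetab} give
\[
|f'(x)-f'(x')|\lesssim|s|\,r^{1/3},\qquad |\Theta_b'(x)-\Theta_b'(x')|\lesssim|s|\,\ell^{-1/2}r^{1/3}.
\]

Consider the function $\ell^{-1/2}\big(\Theta(z_0+\ell\,\cdot)-\Theta(z_0)\big)$. It is harmonic below the graph of $\ell^{-1}\big(f(x_0+\ell\,\cdot)-f(x_0)\big)$, whose norm in $C^{1,1/3}([-1,1])$ is $O(1)$. It is $O(|s|)$ in the unit disc by \eqref{eq:osc}, and its trace is $O(|s|)$ in $C^{1,1/3}([-1,1])$. By Lemma \ref{lem:kellogg}, its gradient is $O(|s|)$ in $C^{1/3}$ on the part of $B_{1/2}(0)$ below the graph. Scaling back, $|W|\lesssim|s|\ell^{-1/2}=|s|\ang{x_0}$ in $\overline{\Omega_f}\cap B_{\ell/2}(z_0)$, and the $C^{1/3}$ norm of $W$ on this set is bounded in terms of $x_0$ alone. At depths $d\ge\ell/4$, both conclusions follow from \eqref{eq:Mbasic} and Cauchy's estimates.
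\end{proof}

\section{Solving the truncated equation}\label{sec:existence}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a closed convex subset of a Banach space into itself, whose image is precompact, has a fixed point. The cutoffs below are a variant of Schaefer's device \cite{Sch}. They allow us to use the slope as a continuation parameter without any degree theory.

\begin{prop}\label{prop:existence}
Let $\nu=\delta/3$ and $s_0=\nu/(2C_*)$. For every $R\ge2$ and $|s|\le s_0$ there is a solution on $[0,R]$ with slope $s$ and $M\le\delta$.
\end{prop}

\begin{proof}
Consider the closed convex set
\[
\mc K=\big\{(v,\sigma)\in C([0,R])\times\R:\ v(0)=0,\ \|v\|_{L^\infty}\le\nu,\ |\sigma|\le|s|\big\}.
\]
Each $(v,\sigma)\in\mc K$ determines an admissible $f$ with slope $\sigma$, through $f'=v/\sqrt{1-v^2}$ and $f(R)=\sigma R$. Note that $|v|\le|f'|\le2|v|$. Define
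\[
N=\|\mc T[f]\|_{L^\infty(0,R)}+\|k\|_{L^\infty}^{1/2},\qquad
\lambda=\frac{\nu}{\max\{\nu,N\}},\qquad
\chi=\begin{cases}1,&N\le\nu/2,\\ 2-2N/\nu,&\nu/2\le N\le\nu,\\ 0,&N\ge\nu.\end{cases}
\]
The map $(v,\sigma)\mapsto(\lambda\mc T[f],\chi s)$ sends $\mc K$ into itself. By Lemma \ref{lem:compact} it is continuous and has precompact image. Let $(v,\sigma)$ be a fixed point.

Suppose that $N>\nu$. Then $\sigma=0$ and $v=\lambda\mc T[f]$ with $0<\lambda<1$. Put $a=\lambda^{1/3}$ and $\tilde f(x)=af(x/a)$, which is admissible on $[0,aR]$ with slope zero. Its potentials are $a^2F(z/a)$ and $a^3S(z/a)$, so
\[
\mc T[\tilde f](x)=\lambda\mc T[f](x/a)=v(x/a).
\]
Thus $\tilde f$ is a solution with slope zero, and it vanishes by Proposition \ref{prop:energy}. Then $f=0$ and $N=0$, a contradiction.

Hence $N\le\nu$ and $\lambda=1$, so $f$ is a solution with slope $\sigma$. For this solution, $N\le M\le|\sigma|+2N\le\delta$. Proposition \ref{prop:slope} improves this to $N\le C_*|\sigma|\le\nu/2$. Therefore $\chi=1$ and $\sigma=s$.
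\end{proof}

\section{Proof of the main theorem: limit \texorpdfstring{$R\to\infty$}{R to infinity}}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $|s|\le s_0$. For each integer $n\ge2$, let $f_n$ be a solution on $[0,n]$ given by Proposition \ref{prop:existence}. We mark the associated quantities with the index $n$. By Proposition \ref{prop:slope}, $M_n\le C_*|s|$.

\textit{Step 1:} \textbf{Convergence.}
We use \eqref{eq:energy}, \eqref{eq:phi3}, Proposition \ref{prop:velocity} and the Arzel\`a--Ascoli theorem. Along a subsequence, $f_n\to f$ in $C^1_{\rm loc}(\R)$, and $\Psi_n(Z_n(x)-id)$ and $W_n(Z_n(x)-id)$ converge locally uniformly on $\R\times[0,\infty)$. The limits define a harmonic function $\Psi\in C^1(\overline{\Omega_f})$ and $W=\Psi_x-i\Psi_y$. Both $f$ and $\Psi$ are even in $x$. Put $\varphi=\Psi_b$ and $g=(\Psi_y-f'\Psi_x)_b$. The functions $\varphi_n$, $\varphi_n'$ and $g_n$ converge locally uniformly to $\varphi$, $\varphi'$ and $g$. By Lemma \ref{lem:classical}, $f_n''$ then converges locally uniformly too. So $f\in C^2(\R)$, and \eqref{eq:selfsimilar} holds pointwise with $g$ in place of $G(f)\varphi$.

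\textit{Step 2:} \textbf{Global bounds.}
From \eqref{eq:velocity}, \eqref{eq:phi2}, \eqref{eq:energy}, the bound on $M_n$ and Fatou's lemma,
\[
\Big\|\frac{\nabla\Psi}{\ang x}\Big\|_{L^\infty(\Omega_f)}+\|\ang x\varphi\|_{L^\infty}+\big\|f-s|x|\big\|_{H^1}+\|\nabla\Psi\|_{L^2(\Omega_f)}+\|f'\|_{L^\infty}\lesssim|s|.
\]
In particular $\|\varphi\|_{L^2}\lesssim|s|$, so $(x,d)\mapsto\Psi(Z(x)-id)$ has norm $O(|s|)$ in $H^1(\R\times(0,1))$. The trace theorem gives $\|\varphi\|_{H^{1/2}}\lesssim|s|$. Since $\nabla\Psi\in L^2(\Omega_f)$, the function $\Psi$ is the harmonic extension of $\varphi$. Thus $g=G(f)\varphi$, and $(f,\varphi)$ solves \eqref{eq:selfsimilar}.

\textit{Step 3:} \textbf{Smoothness.}
Let $\Theta$ be a harmonic conjugate of $\Psi$, so that $\Theta_b'=\frac23(f-xf')$. Suppose that $f\in C^{m,1/3}_{\rm loc}$ for some $m\ge1$. Then $\Theta_b\in C^{m,1/3}_{\rm loc}$, and by Lemma \ref{lem:kellogg} the functions $\varphi'$ and $g$ belong to $C^{m-1,1/3}_{\rm loc}$. The second equation of \eqref{eq:selfsimilar} gives $f\in C^{m+1,1/3}_{\rm loc}$. By induction, $f$ and $\varphi$ are smooth.

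\textit{Step 4:} \textbf{The Hamiltonian.}
Define $h=f-sx$, $k$ and $E$ on $[0,\infty)$ as before. Since $h\in H^1(0,\infty)$ and $k\in L^1$, the second bound in \eqref{eq:taylor} shows that $E(x)$ has a limit as $x\to\infty$. By evenness, this limit is $\frac12\mc H_s[f,\varphi]$. Also $E_n(x)\to E(x)$ for each $x$, by dominated convergence using \eqref{eq:velocity} and \eqref{eq:phi3}.

We estimate $E_n(x)$ for $1\le x\le n$ by means of \eqref{eq:flux}. On the column at $x$ we have $|z|\lesssim x+d$. By \eqref{eq:phi3} and Cauchy--Schwarz, $\int_{-\infty}^{f_n(x)}(|\Psi_n|+d|W_n|)|W_n|\,dy\lesssim\sqrt{k_n(x)}$. Therefore
\[
\frac{|E_n(x)|}x\lesssim\frac{|h_n|+\sqrt{k_n}}x+h_n'^2+k_n.
\]
By \eqref{eq:energy}, the integral of the right side over $(1,n)$ is bounded independently of $n$. Fatou's lemma gives $\int_1^\infty|E(x)|\,dx/x<\infty$. The limit of $E$ must then be zero, that is, $\mc H_s[f,\varphi]=0$.
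\end{proof}

\appendix

\section{Estimates for harmonic functions}\label{app}

Here $f:\R\to\R$ is any Lipschitz function with $|f'|\le1/2$. We recall the interior estimate for a function $U$ that is harmonic in $B_r(z)$:
\begin{equation}\label{eq:interior}
|\nabla U(z)|^2\lesssim r^{-4}\int_{B_r(z)}U^2.
\end{equation}
The barrier $b^+$ in the next lemma is the one used in \cite[Appendix A]{CCGGP}.

\begin{lem}\label{lem:barrier}
\textup{(a)} Let $z_*\notin\Omega_f$, and let $b^\pm(z)=\re\big[(i(z-z_*))^{\pm2/3}\big]$, with the principal branch. Then $b^\pm$ is harmonic in $\Omega_f$, and on $\overline{\Omega_f}\setminus\{z_*\}$
\[
\tfrac16|z-z_*|^{\pm2/3}\le b^\pm(z)\le|z-z_*|^{\pm2/3}.
\]

\textup{(b)} Let $z_0=Z(x_0)$ and $\ell>0$, and let $U\in C(\overline{\Omega_f})$ be harmonic in $\Omega_f$. Suppose that $|U-U(z_0)|\le K$ in $\Omega_f\cap B_\ell(z_0)$, and that $U_b$ is Lipschitz on $(x_0-\ell,x_0+\ell)$ with constant $K/\ell$. Then
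\[
|\nabla U(z_0-id)|\lesssim K\ell^{-2/3}d^{-1/3}\qquad\text{for }0<d\le\ell/2.
\]
\end{lem}

\begin{proof}
On $\overline{\Omega_f}\setminus\{z_*\}$ we have $|\arg(i(z-z_*))|\le\frac\pi2+\arctan\frac12<\frac{2\pi}3$. Since $\cos\frac{4\pi}9>\frac16$, this proves (a). For (b), take $z_*=z_0$. The inequality $|U-U(z_0)|\le6K\ell^{-2/3}b^+$ holds on the boundary of $\Omega_f\cap B_\ell(z_0)$, and hence inside. Now apply \eqref{eq:interior} to $U-U(z_0)$ on $B_{d/2}(z_0-id)$.
\end{proof}

\begin{lem}\label{lem:holder}
Let $I$ be an interval and $0<\alpha<1$. Let $H$ be holomorphic in $\Omega_f$, with $|H'(Z(x)-id)|\le Kd^{\alpha-1}$ for $x\in I$ and $d>0$. Then $H(Z(x)-id)$ extends to $I\times[0,\infty)$ with $C^\alpha$ seminorm $\lesssim_\alpha K$.
\end{lem}

\begin{proof}
Take two points of $I\times(0,\infty)$ at distance $r$. Join them by increasing $d$ by $r$ from each of them and connecting the two new points by a segment. The integral of $Kd^{\alpha-1}$ along this path is $\lesssim_\alpha Kr^\alpha$.
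\end{proof}

The last lemma is the classical local boundary regularity theorem of Kellogg and Schauder. See \cite[Corollary 8.36]{GT} for $m=1$, and \cite[Lemma 6.18 and Theorem 6.19]{GT} for $m\ge2$.

\begin{lem}\label{lem:kellogg}
Let $m\ge1$, $0<\alpha<1$, $r>0$, $z_0=Z(x_0)$ and $I=[x_0-r,x_0+r]$. Let $U$ be harmonic in $D=\Omega_f\cap B_r(z_0)$ and continuous on $\overline D$, with $\nabla U\in L^2(D)$. If $f,U_b\in C^{m,\alpha}(I)$, then $U\in C^{m,\alpha}(\overline{\Omega_f}\cap B_{r/2}(z_0))$. For $m=1$, its norm in this space is at most $C\big(\|U\|_{L^\infty(D)}+\|U_b\|_{C^{1,\alpha}(I)}\big)$, where $C$ depends only on $\alpha$, $r$ and an upper bound for $\|f'\|_{C^\alpha(I)}$.
\end{lem}

\end{document}
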